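# The cuspidal defect is a residue: a short proof of the Takhtajan–Zograf index theorem for parabolic bundles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the Takhtajan–Zograf formula for the curvature of Quillen's metric on the moduli space of stable parabolic bundles, for arbitrary real weights and multiplicities. We use a gauge in which the flat connection does not vary near the cusps. The cuspidal defect then comes from the residue of that connection, by one application of Stokes' theorem.

## 1. The theorem

Let $X$ be a compact Riemann surface, and let $Y=\Gamma\backslash\mathbb H$ be the hyperbolic surface obtained by removing finitely many points $p$. At a cusp $p$ we use a coordinate $z=x+iy$ on $\mathbb H$ in which its stabilizer is generated by $\gamma_p:z\mapsto z+1$, and we put $\zeta=e^{2\pi iz}$. We often identify forms with their coefficients. An unadorned $\int$ means $\int_Y\cdots\,dx\,dy$, and $\|\mu\|^2=\int|\mu|^2$ for $(0,1)$-forms.

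Fix weights $0\le\alpha_{p1}<\alpha_{p2}<\dots<1$ with multiplicities $k_{pl}$, where $\sum_lk_{pl}=k$. Let $\mathcal N$ be the moduli space of stable parabolic bundles of parabolic degree $0$ with these data. Its points correspond to irreducible representations $\rho:\Gamma\to U(k)$ with
$$\rho(\gamma_p)=\sum_l e^{2\pi i\alpha_{pl}}\Pi_{pl},$$
where the spectral projection $\Pi_{pl}$ has rank $k_{pl}$. Tangent vectors are square-integrable harmonic $(0,1)$-forms $\mu$ with values in the flat bundle of $\operatorname{Ad}\rho$.

For a unitary representation $\chi$ and $s>1$, the Selberg zeta function is given by
$$\log Z(s,\chi)=-\sum_{\{\gamma\}}\frac{\operatorname{tr}\chi(\gamma)}{m_\gamma}\,\frac{e^{-s\ell_\gamma}}{1-e^{-\ell_\gamma}}.\tag{1}$$
The sum runs over hyperbolic conjugacy classes, $\ell_\gamma$ is the translation length, and $\gamma$ is the $m_\gamma$-th power of a primitive element. Quillen's metric on $\lambda=\det T^*\mathcal N$ is
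$$\|\cdot\|_Q^2=\|\cdot\|^2_{L^2}\big/Z'(1,\operatorname{Ad}\rho).$$

For a traceless matrix $v$ commuting with $\rho(\gamma_p)$, let $\mathcal E_p(z,v)$ be the value at $s=1$ of the Eisenstein–Maass series
$$\sum_{\gamma\in\langle\gamma_p\rangle\backslash\Gamma}(\operatorname{Im}\gamma z)^s\operatorname{Ad}\rho(\gamma)^{-1}v.$$
Put $v_{pl}=\Pi_{pl}-(k_{pl}/k)I$, and define $(1,1)$-forms on $\mathcal N$ by
$$\tilde\Omega(\mu,\bar\mu)=i\|\operatorname{ad}\mu\|^2,\qquad \Omega_{pl}(\mu,\bar\mu)=i\int\operatorname{tr}\big([\mu,\mu^*]\,\mathcal E_p(\cdot,v_{pl})\big).$$

**Theorem 1** (Takhtajan–Zograf [TZ, Theorem 1]). *With $\epsilon(x)=\operatorname{sgn}(x)(1-2|x|)$,*
$$c_1(\lambda,\|\cdot\|_Q)=-\frac1{2\pi^2}\tilde\Omega+\delta,\qquad \delta=\frac2\pi\sum_p\sum_{l\ne m}\epsilon(\alpha_{pl}-\alpha_{pm})\,k_{pm}\,\Omega_{pl}.$$

**Conventions.** The restriction $l\neq m$ comes from the authors' Addendum to [TZ].

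The sign of $\delta$ depends on the orientation of $\gamma_p$, which [TZ] leaves open by allowing $z\mapsto z\pm1$. Inverting $\gamma_p$ negates the weights modulo $1$. It therefore negates $\epsilon(x)=1-2\{x\}$, where braces denote the fractional part, and gives the minus sign printed in [TZ, Theorem 1].

Our orientation is the one for which the $\alpha_{pl}$ are the Mehta–Seshadri weights. For one cusp with weights $\alpha,1-\alpha$, it gives $\delta=-\frac4\pi(1-4\alpha)\Omega_{p2}$. This is the value that [TZ, §5.4] checks against Witten's volume formula.

### Previous proofs

I know of two proofs.

The original proof [TZ] differentiates the determinant twice in Bers-type coordinates. It needs the second variation of the Hermitian metric and the Ricci curvature of $\mathcal N$. It also needs the cusp asymptotics of the Green function and of the solution of an auxiliary Poisson equation. Its main computations are carried out by reference to earlier papers, among them [ZT] and [TZ91].

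Albin and Rochon [AR] obtain the formula for a Quillen metric defined by heat kernels. They use a families index theorem for hyperbolic cusp operators and compute its eta forms. Their method also gives the higher Chern characters.

For rational weights there is an earlier version without a cuspidal defect, due to Biswas and Raghavendra [BR].

### What is new

The contribution of this paper is the proof, which uses none of the ingredients just listed. All variations of the connection have compact support, so the Green function is needed only on compact sets.

We differentiate the zeta function and the $L^2$ metric **once**. The sum of the two derivatives involves only the finite part of a Cauchy kernel on the compact surface $X$. This finite part is a holomorphic term plus $1/\pi$ times the flat connection. The residue of the connection gives $\delta$, and its antiholomorphic variation gives $\tilde\Omega$.

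The use of this finite part goes back to Quillen [Q]; see also [BB, BH] for compact surfaces. The variation of the logarithmic connection in genus $0$ is studied in [MT]. Lemma 4 below is a compactly supported analogue of [TZ, Lemma 5], and we prove it by Selberg's unfolding. The Green's formula step in §6 follows [TZ], and the identities (5) are familiar from [ST]. All of these steps are proved here.

## 2. Background

Besides elliptic regularity, we use the following standard facts.

**Parabolic bundles** [MS, Bi]. Let $\chi:\Gamma\to U(r)$. Sections of its flat bundle are functions with $u(\gamma z)=\chi(\gamma)u(z)$. Write $\chi(\gamma_p)=e^{2\pi iB_p}$, where $B_p$ is Hermitian with spectrum in $[0,1)$.

The *cusp frames* $e^{2\pi iB_pz}$ extend the flat bundle to a holomorphic bundle $V$ on $X$, with flags given by the eigenspaces of $B_p$. In the cusp frame the flat connection is
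$$d+B_p\,d\zeta/\zeta.\tag{2}$$
By Fourier expansion, a holomorphic section near a cusp extends over $p$ if and only if it is bounded. This is also equivalent to square integrability for the hyperbolic area. Similarly, bounded holomorphic endomorphisms are those that extend and preserve the flag. Square-integrable harmonic $(0,1)$-forms decay exponentially in $y$.

The Mehta–Seshadri correspondence $\rho\mapsto E$ is a diffeomorphism from the manifold of conjugacy classes of the representations in §1 onto $\mathcal N$. The extension attached to $\operatorname{Ad}\rho$ is $\operatorname{ParEnd}E$. We have $T_E\mathcal N=H^1(X,\operatorname{ParEnd}E)$, and a class is identified with its harmonic representative.

If forms $\phi_j$ represent a basis of this space, the operators $\bar\partial+\sum t_j\phi_j$ give a holomorphic chart of $\mathcal N$. In this chart $\partial/\partial t_j$ is everywhere the class of $\phi_j$. By solving $\bar\partial$ near each $p$, we may and do take representatives with compact support in $Y$.

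**Spectral theory** [V, I]. Let $\square=-y^2(\partial_x^2+\partial_y^2)$. The function $Z(s,\chi)$ is meromorphic, and its order at $s=1$ is the dimension of the space of invariant vectors. If there are no invariant vectors, then $\square$ is invertible on $L^2(Y,V)$ and $Z(1,\chi)>0$.

The function $\mathcal E_p(\cdot,v)$ is harmonic. At a cusp $p'$ it equals $\delta_{pp'}yv+\text{const}+O(e^{-cy})$ for some $c>0$.

For $s\geq1$, the kernel of $(\square+s(s-1))^{-1}$ on $\mathbb H$ is a real function $Q_s(z,w)=q(\cosh d(z,w))$. It and its gradient are $O(e^{-sd})$ as $d\to\infty$. The kernel $Q_1$ and the horocycle integrals of $Q_s$ are
$$Q_1=-\frac1{2\pi}\log\left|\frac{z-w}{\bar z-w}\right|,\qquad \int_{\mathbb R}q\Big(\cosh\ell+\frac{\tau^2}2\Big)d\tau=\frac{e^{-(s-1/2)\ell}}{2s-1}\quad(\ell>0).\tag{3}$$
For $s>1$, the corresponding kernel on $L^2(Y,V)$ is $G_s(z,w)=\sum_\gamma Q_s(z,\gamma w)\chi(\gamma)$.

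## 3. Families that are constant near the cusps

Let $V$ be as in §2, with flat connection $\nabla^0$ and Cauchy–Riemann operator $\bar\partial$. Let $t$ range over a small disc $T$ about $0$.

A *family* on $V$ consists of a fixed $\operatorname{End}V$-valued $(0,1)$-form $\phi$ and two objects depending smoothly on $t$:

* a skew-Hermitian $1$-form $a$ such that $\nabla^0+a$ is flat;
* a smooth flag-preserving automorphism $g$ of $V$ over $X$ such that
$$D:=\bar\partial+a^{0,1}=g\,(\bar\partial+t\phi)\,g^{-1}.$$

We require that $\phi$ and $a$ be supported in a fixed compact subset of $Y$, and that $a=0$ and $g=1$ at $t=0$. The monodromy of $\nabla^0+a$ is denoted $\chi_t$.

**Lemma 2.** *If $E\in\mathcal N$, every $\phi$ with compact support in $Y$ belongs to a family on $E$.*

*Proof.* Choose representations $\rho_t$, smooth in $t$, corresponding to $(E,\bar\partial+t\phi)$. Choose unitary matrices $w_p(t)$, smooth in $t$ and with $w_p(0)=1$, that conjugate $\rho_0(\gamma_p)$ to $\rho_t(\gamma_p)$. They identify the flat bundles of $\rho_0$ and $\rho_t$ near the cusps.

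Cover the rest of $Y$ by finitely many discs. Over each disc, identify the two bundles by lifting the disc to $\mathbb H$. Patch all these maps by a partition of unity. The result is the identity at $t=0$, so it is invertible for small $t$. Its unitary polar part pulls the flat connection of $\rho_t$ back to a connection $\nabla^0+a$ of the required kind.

Now $D$ and $\bar\partial+t\phi$ define isomorphic stable parabolic bundles. Hence the elliptic operator $g\mapsto\bar\partial g+a^{0,1}g-tg\phi$ on $\operatorname{ParEnd}E$ has a one-dimensional kernel for every $t$, spanned by an isomorphism. Kernels of constant dimension vary smoothly, which gives $g$. ∎

Consider any family. Near a cusp, $g$ is bounded and holomorphic in $z$. Its Fourier expansion in a parallel frame therefore gives
$$g=g_p(t)+O(e^{-cy}),\qquad [g_p,B_p]=0,\tag{4}$$
and this may be differentiated in $z$ and $t$. Let $g_{p,\beta}$ be the restriction of $g_p$ to $\ker(B_p-\beta)$, and put
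$$U(t)=\sum_{p}\sum_{\beta}\beta\log|\det g_{p,\beta}|^2 .$$

The operators $\bar\partial+t\phi$ and $\partial_{\bar t}$ make $V\times T$ a holomorphic bundle $\mathcal V$ on $X\times T$. Over $Y\times T$, give it the metric $h=g^*g$. On each slice $Y\times\{t\}$, its Chern connection $\nabla$ is the flat connection $g^{-1}(\nabla^0+a)g$. In the remaining directions, $\nabla_{\bar t}=\partial_{\bar t}$ and $\nabla_t=\partial_t+\theta$, where $\theta=h^{-1}\partial_th$.

The only curvature components that can be nonzero are
$$\mu:=[\nabla_t,\nabla_{\bar z}]=\phi-\nabla_{\bar z}\theta,\qquad [\nabla_{\bar t},\nabla_z]=-\mu^*,\qquad f:=[\nabla_t,\nabla_{\bar t}]=-\partial_{\bar t}\theta,$$
where $\mu^*$ is the adjoint for $h$. The Jacobi identity gives
$$\nabla_z\mu=0,\qquad \nabla_z\nabla_{\bar z}f=\nabla_z\nabla_{\bar t}\mu=[\mu^*,\mu].\tag{5}$$

Set $t=0$. By (4), $\theta$ is bounded and $\bar\partial\theta$ decays exponentially. By Stokes' theorem, $\bar\partial\theta$ is orthogonal to the square-integrable harmonic forms. Hence $\mu$ is the harmonic projection of $\phi$, and
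$$\int\operatorname{tr}(\phi\mu^*)=\|\mu\|^2.\tag{6}$$

### The main identity

For the rest of this section and in §§4–5, assume that **$\chi_0$ has no invariant vectors, $\operatorname{tr}\phi=\operatorname{tr}a=0$, and $\det g=1$.**

Regard $D$ as a closed operator from $L^2$ sections to $L^2$ forms on $Y$. Then $\square=4D^*D$, so $D$ is bounded below at $t=0$. The perturbation $a^{0,1}$ is bounded and $O(|t|)$. Thus for small $t$ the operators $D$ have a common domain, are bounded below, and depend smoothly on $t$.

Let $P$ be the orthogonal projection onto $\ker D^*$, and let $R$ be the left inverse of $D$ that vanishes on $\ker D^*$. Both depend smoothly on $t$, and
$$DR=1-P,\qquad 4\square^{-1}=RR^*,\qquad R=4\square^{-1}D^*\ \text{ on test forms}.$$
Here a *test form* is a smooth $V$-valued $(0,1)$-form with compact support in $Y$.

Choose test forms representing a basis of $H^1(X,V)$ at $t=0$, and view them as a linear map $\hat M$ from $\mathbb C^d$ to forms. Put
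$$M=g\hat M,\qquad H=M^*PM.$$
So $H$ is the Gram matrix of the harmonic representatives at time $t$.

**Proposition 3.** *At $t=0$,*
$$\partial_t\partial_{\bar t}\big(\log Z(1,\chi_t)+\log\det H-U\big)=-\frac1\pi\|\mu\|^2 .$$

We prove this in the next two sections. A dot denotes the derivative along a real direction in $T$, and $\nu=\dot a^{0,1}=\dot D$.

## 4. The first variation of the zeta function

In a parallel unitary frame for $\nabla^0+a$ on $\mathbb H$, put
$$\psi_s(z)=4\,\partial_w(G_s-Q_s)(z,w)\big|_{w=z}\qquad(s\ge1).$$

**Lemma 4.** $\ (\log Z(1,\chi_t))^{\displaystyle\cdot}=2\operatorname{Re}\int\operatorname{tr}(\nu\psi_1)$.

*Proof.* First let $s>1$. In the parallel frame, $\dot a=\nu\,d\bar z-\nu^*dz$ is closed. For $\gamma\ne1$ define
$$\omega_\gamma=\operatorname{tr}(\dot a\,\chi(\gamma)),\qquad \eta_\gamma=(dz\,\partial_w+d\bar z\,\partial_{\bar z})\big[Q_s(z,\gamma w)\big]\Big|_{w=z}.$$
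Both forms descend to the cylinder $C_\gamma=\Gamma_\gamma\backslash\mathbb H$, where $\Gamma_\gamma$ is the centralizer of $\gamma$.

Since $Q_s$ is real and symmetric, $4\sum_{\gamma\neq1}\eta_\gamma\chi(\gamma)=\psi_s\,dz+\psi_s^*\,d\bar z$. Wedging with $\dot a$, taking the trace and unfolding gives
$$i\operatorname{Re}\int\operatorname{tr}(\nu\psi_s)=\sum_{\{\gamma\}\ne1}\int_{C_\gamma}\omega_\gamma\wedge\eta_\gamma.\tag{7}$$
The convergence is absolute and uniform in $t$, because $\dot a$ has compact support and $\chi$ is unitary.

*The period of $\omega_\gamma$.* A parallel frame $\Phi$ for a nearby connection has monodromy $\Phi(\gamma z)^{-1}\chi(\gamma)\Phi(z)$, and $d\dot\Phi=-\dot a$. Hence
$$\operatorname{tr}\dot\chi(\gamma)=\int_z^{\gamma z}\omega_\gamma .$$
For hyperbolic $\gamma$, the period of $\omega_\gamma$ around $C_\gamma$ is therefore $\operatorname{tr}\dot\chi(\gamma)/m_\gamma$. For parabolic $\gamma$ it is $0$, since $\dot a$ vanishes near the cusps.

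*The form $\eta_\gamma$.* Use a conformal coordinate in which $\gamma$ is $z\mapsto z+\ell$. Its range is the half-plane if $\gamma$ is parabolic, and the strip $0<y<\pi$ if $\gamma$ is hyperbolic. In either case $Q_s(z,z')=\kappa(x'-x,y,y')$, with $\kappa$ symmetric in $y,y'$. Writing $K(\ell,y)=\kappa(\ell,y,y)$, we find
$$\eta_\gamma=\big(i\,\partial_\ell K+\tfrac12\partial_yK\big)\,dy.$$
Integrate over $x$ first in (7). This produces the period of $\omega_\gamma$, so the parabolic terms vanish.

In the hyperbolic case,
$$K=q\big(\cosh\ell+(\cosh\ell-1)\cot^2y\big).$$
This vanishes at $y=0$ and $y=\pi$, so $\partial_yK$ contributes nothing. Substituting $\tau=2\sinh(\ell/2)\cot y$ and using (3), we get
$$\int_0^\pi\partial_\ell K\,dy=\frac1{2\sinh(\ell/2)}\,\frac d{d\ell}\int_{\mathbb R}q\Big(\cosh\ell+\frac{\tau^2}2\Big)d\tau=-\frac12\,\frac{e^{-s\ell}}{1-e^{-\ell}}.$$
By (1), the right side of (7) equals $\frac i2(\log Z(s,\chi_t))^{\displaystyle\cdot}$. This proves the formula with $s>1$ in place of $1$.

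*The limit $s\to1$.* The resolvents on $Y$ and on $\mathbb H$ are norm continuous in $(s,t)\in[1,2]\times T$. So $G_s-Q_s$ is continuous in $(s,t)$ as a distribution. Near the diagonal it is annihilated by the elliptic operator $\square_z+\square_w+2s(s-1)$. Hence it is smooth there, and continuous in $(s,t)$ with values in $C^\infty$.

Thus $\psi_s\to\psi_1$ uniformly on the support of $\nu$, locally uniformly in $t$. Since $Z(s,\chi_t)\to Z(1,\chi_t)>0$, the lemma follows. ∎

## 5. The residue computation

### The Cauchy kernel

Let $u$ be a smooth section over $Y$ that is holomorphic near the cusps. By §2 and the completeness of $Y$, it lies in the domain of $D$ exactly when it extends smoothly to $X$.

In particular, $D$ is injective on $C^\infty(X,V)$. So on the compact surface $X$ the operator
$$(u,c)\mapsto(\bar\partial+t\phi)u+\hat Mc$$
is invertible at $t=0$, and hence for small $t$. Its inverse $(\hat S,\hat L)$ is holomorphic in $t$. With $S=g\hat Sg^{-1}$ and $L=\hat Lg^{-1}$, we have
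$$DS+ML=1,\qquad SD=1,\qquad LD=0.\tag{8}$$

The matrix $H$ is invertible. Indeed, if $PMc=0$, then $Mc=D(RMc)$ and $RMc$ extends smoothly to $X$, so $c=0$.

The operator $S$ maps test forms into the domain of $D$. Applying $R$ and $M^*P$ to the first identity in (8) therefore gives
$$S=R-RML,\qquad L=H^{-1}M^*P\qquad\text{on test forms}.\tag{9}$$

Let $S(z,w)$ and $L(w)$ be the kernels of $S$ and $L$ with respect to Euclidean area, in a local coordinate and a $D$-holomorphic frame on $X$. By (8), $L(w)$ is holomorphic, and
$$N(z,w)=S(z,w)-\frac1{\pi(z-w)}\quad\text{satisfies}\quad \partial_{\bar z}N=-M(z)L(w),\quad\partial_{\bar w}N=0.$$
So $N$ is smooth. Over $Y$, write the flat connection in the same frame as $d+A\,dz$, and define
$$J(z)=N(z,z)+\frac1\pi A(z).$$

Under a holomorphic change of frame $\Phi$, both terms are conjugated. They also acquire the summands $-\Phi^{-1}\Phi'/\pi$ and $+\Phi^{-1}\Phi'/\pi$, which cancel. So $J$ is independent of the frame.

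A change of coordinate alters $J\,dz$ only by a scalar matrix. Hence $\operatorname{tr}(\xi J)\,dz$ is a global form on $Y$ whenever $\xi$ is traceless.

We now compute $J$ in three frames.

**(a) A parallel frame on $\mathbb H$.** Here $A=0$, and $R$ has kernel $4\partial_wG_1$. By (3), $4\partial_wQ_1-1/(\pi(z-w))$ is a smooth scalar. So (9) and the equations for $N$ give
$$J=\psi_1-(RM)(z)L(z)+\text{scalar},\qquad \partial_{\bar z}J=-M(z)L(z).\tag{10}$$

**(b) The cusp frame, with coordinate $\zeta$.** Near $p$ we have $a=0$ and $M=0$, so $N$ is holomorphic. By (2),
$$J=\frac{B_p}{\pi\zeta}+\text{holomorphic}.\tag{11}$$

**(c) A frame $ge$, where $e$ is a local holomorphic frame of $\mathcal V$.** The kernel of $S$ in this frame is the kernel of $\hat S$ in the frame $e$. So $\partial_{\bar t}N=0$, and $N$ is smooth in $(z,w,t)$. Also $\partial_{\bar t}A=[\nabla_{\bar t},\nabla_z]=-\mu^*$. Hence
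$$\partial_{\bar t}(g^{-1}Jg)=-\frac1\pi\mu^*.\tag{12}$$

### Proof of Proposition 3

Put $\xi=\dot gg^{-1}$, which is traceless. Differentiating the definitions of $M$ and $D$ gives, in a parallel frame,
$$\dot M=\xi M,\qquad \nu=\dot t\,g\phi g^{-1}-\partial_{\bar z}\xi .$$

Differentiating $PD=0$ gives $\dot P(1-P)=-P\nu R$. Since $P$ is an orthogonal projection, $\dot P=-P\nu R-(P\nu R)^*$. With (9) this yields
$$(\log\det H)^{\displaystyle\cdot}=2\operatorname{Re}\operatorname{tr}\big(L(\dot M-\nu RM)\big)=2\operatorname{Re}\int\operatorname{tr}\big(\xi M(z)L(z)-\nu\,(RM)(z)L(z)\big).$$

Add Lemma 4 and use (10), noting that $\nu$ is traceless:
$$\begin{aligned}\big(\log Z(1,\chi_t)+\log\det H\big)^{\displaystyle\cdot}&=2\operatorname{Re}\int\operatorname{tr}(\nu J-\xi\,\partial_{\bar z}J)\\&=2\operatorname{Re}\Big(\dot t\int\operatorname{tr}(\phi\,g^{-1}Jg)\Big)-2\operatorname{Re}\int\partial_{\bar z}\operatorname{tr}(\xi J).\end{aligned}$$

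Near each $p$, $\xi$ is holomorphic. By Stokes' theorem and (11),
$$-\int\partial_{\bar z}\operatorname{tr}(\xi J)=\pi\sum_p\operatorname{Res}_p\big(\operatorname{tr}(\xi J)\,dz\big)=\sum_p\operatorname{tr}\big(B_p\,\dot g_pg_p^{-1}\big).$$
Twice the real part of the last sum is $\dot U$. Therefore
$$\partial_t\big(\log Z(1,\chi_t)+\log\det H-U\big)=\int\operatorname{tr}(\phi\,g^{-1}Jg).$$

The integrand is smooth and has fixed compact support in $Y$. Apply $\partial_{\bar t}$ at $t=0$. By (12) and (6), the result is $-\|\mu\|^2/\pi$. ∎

## 6. Proof of Theorem 1

Fix $E\in\mathcal N$ and a tangent vector at $E$. By polarization, it suffices to evaluate both sides of the theorem on this vector and its conjugate.

Write $\operatorname{Ad}\rho=\chi\oplus1$ and $\operatorname{ParEnd}E=V\oplus\mathcal O$, where $\chi$ and $V$ are the traceless parts. Take a chart $\bar\partial+\sum t_j\phi_j$ as in §2, with each $\phi_j$ either traceless or scalar. The given vector is represented by a linear combination $\phi$ of the $\phi_j$.

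Let $(\phi,a,g)$ be a family on $E$, given by Lemma 2. From now on, $\mu$ and $f$ refer to this family. By §3, $\mu$ is the harmonic representative of the given vector.

The induced family $(\operatorname{ad}\phi,\operatorname{ad}a,\operatorname{Ad}g)$ on $V$ satisfies the trace and determinant conditions of Proposition 3. By Schur's lemma, $\chi$ has no invariant vectors. The mixed curvature of the induced family is $\operatorname{ad}\mu$.

Let $\hat M$ consist of the traceless $\phi_j$. The scalar $\phi_j$ are orthogonal to these, and their harmonic projections do not depend on $t$. Also $Z'(1,\operatorname{Ad}\rho_t)=Z'(1,1)\,Z(1,\chi_t)$. Along our disc, therefore,
$$\Big\|\bigwedge\nolimits_j dt_j\Big\|_Q^{-2}=\text{const}\cdot Z(1,\chi_t)\det H.$$
Proposition 3 now gives
$$c_1(\lambda,\|\cdot\|_Q)(\mu,\bar\mu)=-\frac i{2\pi^2}\|\operatorname{ad}\mu\|^2+\frac i{2\pi}\partial_t\partial_{\bar t}U,\tag{13}$$
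where $U$ belongs to the family on $V$. The first term is $-\tilde\Omega(\mu,\bar\mu)/(2\pi^2)$. It remains to identify the second term with $\delta(\mu,\bar\mu)$.

**The weights.** Let $W_{pl}$ be the image of $\Pi_{pl}$, and put $u_{pl}=\log|\det(g_p|_{W_{pl}})|^2$. The space $\operatorname{Hom}(W_{pm},W_{pl})$ has weight $\{\alpha_{pl}-\alpha_{pm}\}$. On it, $\log|\det\operatorname{Ad}g_p|^2=k_{pm}u_{pl}-k_{pl}u_{pm}$. Since $\{x\}-\{-x\}=-\epsilon(x)$ for $0<|x|<1$,
$$U=-\sum_p\sum_{l\ne m}\epsilon(\alpha_{pl}-\alpha_{pm})\,k_{pm}\,u_{pl}.\tag{14}$$

**The Eisenstein series.** By (4), at the cusp $p$ we have $f=f_p+O(e^{-cy})$, and the derivatives of $f$ in $z$ decay exponentially. Here $f_p=-\partial_{\bar t}(h_p^{-1}\partial_th_p)$, with $h_p=g_p^*g_p$. Since $h_p$ is block diagonal,
$$\operatorname{tr}(f_p\Pi_{pl})=-\partial_t\partial_{\bar t}u_{pl}.$$

At $t=0$, equation (5) reads $[\mu,\mu^*]=-\frac14(\partial_x^2+\partial_y^2)f$. Apply Green's formula with the harmonic function $\mathcal E=\mathcal E_p(\cdot,v_{pl})$:
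$$\int\operatorname{tr}([\mu,\mu^*]\mathcal E)=\frac14\sum_{p'}\lim_{y\to\infty}\int_0^1\operatorname{tr}(f\,\partial_y\mathcal E-\mathcal E\,\partial_yf)\,dx=\frac14\operatorname{tr}(f_pv_{pl}).$$
Thus
$$\frac2\pi\,\Omega_{pl}(\mu,\bar\mu)=-\frac i{2\pi}\,\partial_t\partial_{\bar t}\Big(u_{pl}-\frac{k_{pl}}k\sum_ju_{pj}\Big).\tag{15}$$

Multiply (15) by $\epsilon(\alpha_{pl}-\alpha_{pm})k_{pm}$, and sum over $p$ and $l\neq m$. The terms containing $\sum_ju_{pj}$ cancel, because $\epsilon$ is odd. By (14), what remains is
$$\delta(\mu,\bar\mu)=\frac i{2\pi}\partial_t\partial_{\bar t}U.$$
Together with (13), this proves Theorem 1. ∎

## References

[AR] P. Albin, F. Rochon, *Some index formulae on the moduli space of stable parabolic vector bundles*, arXiv:0812.2223.

[BB] D. Ben-Zvi, I. Biswas, *Theta functions and Szegő kernels*, arXiv:math/0211441.

[Bi] O. Biquard, *Fibrés paraboliques stables et connexions singulières plates*, Bull. Soc. Math. France 119 (1991).

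[BH] I. Biswas, J. Hurtubise, *A canonical connection on bundles on Riemann surfaces and Quillen connection on the theta bundle*, arXiv:2102.00624.

[BR] I. Biswas, N. Raghavendra, *Determinants of parabolic bundles on Riemann surfaces*, Proc. Indian Acad. Sci. Math. Sci. 103 (1993).

[I] H. Iwaniec, *Spectral Methods of Automorphic Forms*, 2nd ed., AMS, 2002, Chapters 1 and 5.

[MS] V. B. Mehta, C. S. Seshadri, *Moduli of vector bundles on curves with parabolic structures*, Math. Ann. 248 (1980).

[MT] C. Meneses, L. A. Takhtajan, *Logarithmic connections, WZNW action, and moduli of parabolic bundles on the sphere*, Comm. Math. Phys. (2021), arXiv:1407.6752.

[Q] D. Quillen, *Determinants of Cauchy–Riemann operators over a Riemann surface*, Funct. Anal. Appl. 19 (1985).

[ST] G. Schumacher, M. Toma, *On the Petersson–Weil metric for the moduli space of Hermite–Einstein bundles and its curvature*, Math. Ann. 293 (1992).

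[TZ] L. A. Takhtajan, P. Zograf, *The first Chern form on moduli of parabolic bundles*, Math. Ann. 341 (2008), 113–135, arXiv:math/0609739. Addendum at math.stonybrook.edu/~leontak/TZ-2008-Addendum.pdf. We quote the arXiv text.

[TZ91] L. A. Takhtajan, P. Zograf, *A local index theorem for families of $\bar\partial$-operators on punctured Riemann surfaces and a new Kähler metric on their moduli spaces*, Comm. Math. Phys. 137 (1991).

[V] A. B. Venkov, *Spectral theory of automorphic functions*, Trudy Mat. Inst. Steklov 153 (1981).

[ZT] P. Zograf, L. A. Takhtajan, *On the geometry of moduli spaces of vector bundles over a Riemann surface*, Math. USSR-Izv. 35 (1990).
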